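\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The second Navier-Stokes iterate as a variance]{The second iterate for the Navier-Stokes equation as a variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2008, P.~Germain stated three results on the second Picard iterate of the Navier-Stokes equation: a bound in $L^2$, a bound for data in $\nabla BMO$, and unboundedness on $\dot B^{-1}_{\infty,q}$ for $q>2$.

We give short proofs in every dimension $d\geq 2$. The first result follows from H\"older's inequality. The other two are both read off the classical formula for the variance of a function under the heat kernel. We also show that the second result needs a correction: it holds with values in the Leray projection of $\nabla L^\infty$, and it is false with values in $\nabla L^\infty$ itself.
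\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation}

On $\R^d$, $d\geq 2$, consider
$$
(NS)\qquad \partial_t u-\Delta u+\PP(u\cdot\nabla u)=0,\qquad u_{|t=0}=u_0,
$$
where $\dv u_0=0$ and $\PP=\operatorname{Id}-\nabla\Delta^{-1}\dv$ is the Leray projector. All data are real valued. Components of vectors carry upper indices, $(e_j)$ is the canonical basis, and the divergence of a matrix acts on its first index, so that $u\cdot\nabla v=\dv(u\otimes v)$ when $\dv u=0$.

\subsection{Iterative resolution of $(NS)$}

Picard's scheme starts from $e^{t\Delta}u_0$, and its second step produces
\begin{equation}\label{second}
e^{t\Delta}u_0-\int_0^t e^{(t-s)\Delta}\PP\left(e^{s\Delta}u_0\cdot\nabla e^{s\Delta}u_0\right)ds .
\end{equation}
The scheme converges for small data in $\dot H^{d/2-1}$, in $L^d$ and in $\nabla BMO$, by the work of Fujita and Kato~\cite{FK}, Kato~\cite{K}, and Koch and Tataru~\cite{KT}. Montgomery-Smith~\cite{MS} showed that it fails in $\dot B^{-1}_{\infty,\infty}$ for a model equation. Germain~\cite{G} showed that, for $(NS)$ itself, the quadratic term in~\eqref{second} is already unbounded on $\dot B^{-1}_{\infty,q}$ if $q>2$. Norm inflation in $\dot B^{-1}_{\infty,q}$ was proved by Bourgain and Pavlovi\'c~\cite{BP} for $q=\infty$, by Yoneda~\cite{Y} for $q>2$, and by Wang~\cite{W} for $q\leq 2$.

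\subsection{$L^2$ stability of solutions}

Weak-strong uniqueness leads to the linearization of $(NS)$ around a solution $w$,
$$
\partial_t v-\Delta v+\PP(w\cdot\nabla v+v\cdot\nabla w)=0,
$$
and to the problem of controlling $v$ in $L^2$; see~\cite{LR}. When $v$ is expanded in powers of the data $w_0$, the term of degree one is the polarization of the quadratic term in~\eqref{second}. Its boundedness in $L^2$ is the other question treated in~\cite{G}.

\section{Harmonic analysis background}

This section recalls two standard estimates, with their proofs. The spectrum of a distribution is the support of its Fourier transform.

\subsection{Besov spaces}

Let $\Delta_j$, $j\in\mathbb Z$, be the Littlewood-Paley projections on frequencies $|\xi|\sim 2^j$. The space $\dot B^{-1}_{\infty,q}$ consists of the tempered distributions $f=\sum_j\Delta_jf$ for which
$$
\|f\|_{\dot B^{-1}_{\infty,q}}=\left\|\,2^{-j}\|\Delta_jf\|_\infty\right\|_{\ell^q_j}<\infty .
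$$
On $L^\infty$, the operators $e^{s\Delta}$ and $s\Delta e^{s\Delta}$ are bounded uniformly in $s>0$. With Bernstein's inequality, this gives $\|e^{s\Delta}\Delta_jf\|_\infty\lesssim\min(1,s^{-1}4^{-j})\|\Delta_jf\|_\infty$. Summing over $j$,
\begin{equation}\label{heat}
\|e^{s\Delta}f\|_\infty\lesssim s^{-1/2}\|f\|_{\dot B^{-1}_{\infty,\infty}} .
\end{equation}

\subsection{The space $BMO$}

Write $F_B$ for the mean of $F$ on a ball $B$. We use the norm
$$
\|F\|_{BMO}^2=\sup_B\frac1{|B|}\int_B|F-F_B|^2,
$$
which is equivalent to the $L^1$ version~\cite{JN}. For $E=BMO$ or $E=L^\infty$, the space $\nabla E$ consists of the sums $\sum_{k=1}^d\partial_kF_k$ with $F_k\in E$, normed by $\inf\sum_k\|F_k\|_E$. Vector fields are treated componentwise.

The variance of $F$ under the heat kernel centered at $x$ is the value at $x$ of
$$
V(F)=e^{\Delta}(F^2)-(e^{\Delta}F)^2 .
$$

\begin{lemma}\label{bmo}
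If $F\in BMO$, then $\int F^2(1+|x|)^{-d-1}dx<\infty$ and $V(F)\lesssim\|F\|_{BMO}^2$.
\end{lemma}

\begin{proof}
Fix $x$ and let $B_k=B(x,2^k)$. Both assertions are insensitive to adding a constant to $F$, so assume $F_{B_0}=0$. Since $|F_{B_{k+1}}-F_{B_k}|\leq 2^{d/2}\|F\|_{BMO}$, we have
$$
\int_{B_k}F^2\lesssim(1+k)^22^{kd}\|F\|_{BMO}^2\qquad(k\geq0).
$$
This gives the first assertion. It also gives
$$
V(F)(x)\leq e^\Delta(F^2)(x)\lesssim\sum_{k\geq0}e^{-4^{k-2}}\int_{B_k}F^2\lesssim\|F\|_{BMO}^2.\qedhere
$$
\end{proof}

\section{Main result}

Scaling reduces~\eqref{second} to $t=1$. For divergence free $f$ and $g$, set
$$
T_1(f,g)=\int_0^1e^{(1-s)\Delta}\PP\dv\left(e^{s\Delta}f\otimes e^{s\Delta}g\right)ds,\qquad T_2(f,g)=T_1(f,g)+T_1(g,f).
$$
Up to a constant factor, these are the operators that~\cite{G} defines on the Fourier side. Their values are divergence free. For scalar $F$ and $G$, set
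$$
Q(F,G)=\int_0^1e^{(1-s)\Delta}\left(e^{s\Delta}F\;e^{s\Delta}G\right)ds ,
$$
and let $Q(f,g)$ be the matrix with entries $Q(f^i,g^j)$. Then
$$
T_1(f,g)=\PP\dv Q(f,g).
$$
As usual, $\PP\dv$ acts on bounded matrices by duality. This is possible because $\nabla\PP\varphi\in L^1$ for $\varphi\in\mathcal S$: indeed $\|\Delta_j\nabla\PP\varphi\|_1\lesssim 2^j\|\Delta_j\varphi\|_1\lesssim_\varphi 2^{-|j|}$.

\begin{theorem}\label{main}
Let $d\geq2$. All the data below are divergence free.

\medskip
(i) The operator $T_2$ is bounded from $\dot B^{-1}_{\infty,\infty}\times L^2$ to $L^2$.

\medskip
(ii) The operator $T_1=\PP\dv Q$ is bounded from $\nabla BMO\times\nabla BMO$ to $\PP(\nabla L^\infty)$. More precisely,
$$
\|Q(f,g)\|_\infty\lesssim\|f\|_{\nabla BMO}\|g\|_{\nabla BMO}.
$$

\medskip
(iii) If $2<q\leq\infty$, there is a sequence $(g_n)$ of Schwartz vector fields, bounded in $\dot B^{-1}_{\infty,q}$, such that $T_1(g_n,g_n)$ is unbounded in $\mathcal S'$.
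\end{theorem}

Points (i) and (iii) are those of \cite[Theorem~1]{G}, where (iii) is proved for $d=3$. In point (ii), the target space is written $(\nabla L^\infty)_\sigma$ in~\cite{G}. If this is read as $\PP(\nabla L^\infty)$, the statement is the one above. If it is read literally, as the space of divergence free fields in $\nabla L^\infty$, the statement is false.

\begin{proposition}\label{false}
Let $d\geq2$. There is no constant $C$ such that $\|T_1(f,f)\|_{\nabla L^\infty}\leq C\|f\|_{\nabla BMO}^2$ for all divergence free $f\in\mathcal S$.
\end{proposition}

The discrepancy arises in Subsection~6.1 of~\cite{G} (we refer to the arXiv version), where $\PP$ is discarded although it is not bounded on $\nabla L^\infty$. The estimate established there, Claim~2, is exactly the bound on $Q$ in (ii).

The proofs in~\cite{G} decompose the frequency plane and use bilinear multiplier theorems. Later work and standard techniques offer other routes, and ours compares with them as follows.

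\begin{itemize}
\item Point (i) is obtained by the usual semigroup estimate, in the manner of Kato~\cite{K}. We claim no novelty for it.

\item The known physical space route to (ii) is the $L^\infty$ estimate of Koch and Tataru~\cite{KT}; see also~\cite{LR,AF}. It requires the Carleson measure characterization of $\nabla BMO$, a splitting of the time integral, and a sum over cubes. We replace these three steps by one identity, Proposition~\ref{identity}.

\item The shortest route to (iii) that we know uses the plane waves of~\cite{BP,Y}, in the form given by Cheskidov and Dai~\cite{CD}. There the nonlinearity is expanded into three families of interactions, which are integrated in time and estimated separately. For a variant of the data of~\cite{CD}, the same identity evaluates $T_1$ in closed form.
\end{itemize}

The identity is classical in the theory of Markov semigroups~\cite{BGL}. It is Lemma~1.1 of Junge and Mei~\cite{JM}, who use it to study $BMO$, and its Poisson kernel analogue underlies the Garsia norm~\cite{Ga}. Lemma~\ref{bmo} is the familiar tail estimate of Fefferman and Stein~\cite{FS}. The modulated waves of Subsection~\ref{general} are close to those of~\cite{G}, and the stress that they leave behind also drives the construction of Coiculescu and Palasek~\cite{CP}. What appears to be new is the derivation of both (ii) and (iii) from the identity, together with Proposition~\ref{false}.

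\section{Bilinear operators}

We need two properties of $Q$. First, $Q(F,G)(x)$ is the integral of $(e^{s\Delta}F)(y)\,(e^{s\Delta}G)(y)$ against a positive measure in $(s,y)$. Hence, pointwise,
\begin{equation}\label{cs}
Q(F,F)\geq0,\qquad|Q(F,G)|\leq Q(F,F)^{1/2}\,Q(G,G)^{1/2},
\end{equation}
and the integral converges absolutely when the right-hand side is finite. Second, the time integral can be computed exactly on gradients.

\begin{proposition}\label{identity}
If $\int F^2(1+|x|)^{-d-1}dx<\infty$, then at every point
\begin{equation}\label{var}
\sum_{j=1}^dQ(\partial_jF,\partial_jF)=\frac12V(F).
\end{equation}
\end{proposition}

\begin{proof}
Let $F_s=e^{s\Delta}F$. This function and its derivatives grow at most polynomially in $x$, locally uniformly in $s>0$. Since $(\partial_s-\Delta)F_s^2=-2|\nabla F_s|^2$,
$$
\frac{d}{ds}\,e^{(1-s)\Delta}(F_s^2)=-2\,e^{(1-s)\Delta}|\nabla F_s|^2 .
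$$
Integrate from $\varepsilon$ to $1$. It remains to check that $e^{(1-\varepsilon)\Delta}(F_\varepsilon^2)\to e^\Delta(F^2)$ as $\varepsilon\to0$. Jensen's inequality $F_\varepsilon^2\leq e^{\varepsilon\Delta}(F^2)$ gives the upper bound. Fatou's lemma gives the lower bound, because $F_\varepsilon\to F$ almost everywhere.
\end{proof}

\section{Proof of $(i)$ in Theorem~\ref{main}}

By Plancherel's theorem, $e^{(1-s)\Delta}\PP\dv$ has norm $\lesssim(1-s)^{-1/2}$ on $L^2$. H\"older's inequality and~\eqref{heat} then give
$$
\|T_2(f,g)\|_2\lesssim\int_0^1\frac{\|e^{s\Delta}f\|_\infty\|e^{s\Delta}g\|_2}{\sqrt{1-s}}\,ds
\lesssim\|f\|_{\dot B^{-1}_{\infty,\infty}}\|g\|_2\int_0^1\frac{ds}{\sqrt{s(1-s)}},
$$
and the last integral equals $\pi$. \qed

\section{Proof of $(ii)$ in Theorem~\ref{main}}

For $F,G\in BMO$, combining \eqref{cs}, \eqref{var} and Lemma~\ref{bmo} gives
$$
|Q(\partial_kF,\partial_lG)|\leq\frac12\,V(F)^{1/2}\,V(G)^{1/2}\lesssim\|F\|_{BMO}\|G\|_{BMO}.
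$$
Each entry of $Q(f,g)$ is a sum of $d^2$ terms of this form. \qed

\section{Proof of $(iii)$ in Theorem~\ref{main}}

By homogeneity, it suffices to find divergence free fields $f_n$ such that
\begin{equation}\label{goal}
\|f_n\|_{\dot B^{-1}_{\infty,q}}\lesssim n^{\frac1q-\frac12}\qquad\text{and}\qquad T_1(f_n,f_n)\to L\neq0\ \text{ in }\mathcal S'.
\end{equation}
Indeed, $g_n=n^{\frac12-\frac1q}f_n$ is then bounded, and $T_1(g_n,g_n)=n^{1-\frac2q}\,T_1(f_n,f_n)$ is not. We build $f_n$ from the lacunary sum
\begin{equation}\label{lac}
h_n(x_1)=\sqrt{\frac2n}\sum_{k=n+1}^{2n}\cos(2^kx_1).
\end{equation}
Expanding its square shows that
\begin{equation}\label{H}
\text{$h_n$ and $h_n^2-1$ are trigonometric polynomials with spectra in $\{|\xi|\geq2^n\}$.}
\end{equation}
In both constructions below, for $n$ large, the term of index $k$ in~\eqref{lac} contributes to $f_n$ a field of size $O(2^k/\sqrt n)$ in $L^\infty$ with spectrum in $\{|\xi|\sim2^k\}$. As there are $n$ terms, the first half of~\eqref{goal} holds.

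\subsection{A counterexample in closed form}

Suppose that $d\geq3$, and take the divergence free field
$$
f_n=h_n'(x_1)\,(e_2+\cos x_2\;e_3).
$$
Its heat flow is $u=(e^{s\Delta}h_n')\,(e_2+e^{-s}\cos x_2\;e_3)$, so
$$
u\cdot\nabla u=-e^{-s}\,(e^{s\Delta}h_n')^2\,\sin x_2\;e_3 .
$$
This field is divergence free and has no zero frequency, so $\PP$ leaves it unchanged. The operator $e^{(1-s)\Delta}$ acts separately in $x_1$ and $x_2$, and multiplies $\sin x_2$ by $e^{-(1-s)}$. Therefore, by~\eqref{var},
$$
T_1(f_n,f_n)=-\frac1e\,Q(h_n',h_n')\,\sin x_2\;e_3=-\frac1{2e}\,V(h_n)\,\sin x_2\;e_3 .
$$
By~\eqref{lac} and~\eqref{H}, $V(h_n)=1+O(ne^{-4^n})$ uniformly, and~\eqref{goal} follows.

This already proves the unboundedness asserted in~\cite{G} when $d\geq3$. The next subsection, which is independent of this one, includes $d=2$ and gives Schwartz data.

\subsection{A counterexample in the Schwartz class}\label{general}

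Let $d\geq2$, let $a$ be a real function with $\widehat a\in\mathcal C_0^\infty$, and set
\begin{equation}\label{data}
\theta_n=a(x)\,h_n(x_1),\qquad f_n=-\partial_2\theta_n\,e_1+\partial_1\theta_n\,e_2 .
\end{equation}
These fields are divergence free and belong to $\mathcal S$.

\begin{claim}
For any real sequence $(h_n)$ satisfying~\eqref{H},
$$
T_1(f_n,f_n)\longrightarrow L_a=\frac12\,e^\Delta\PP\left(\partial_2(a^2)\,e_2\right)\qquad\text{in }\mathcal S'.
$$
\end{claim}

\begin{proof}
If $\widehat b\in\mathcal C_0^\infty$, then~\eqref{H} shows that $\widehat{b\,h_n^2}(\xi)=\widehat b(\xi)$ for each fixed $\xi$ and all large $n$. Taking $\xi=0$, with $b=a^2$ or $b=(\partial_ja)^2$, we see that $\theta_n$ and $\partial_j\theta_n=h_n\partial_ja$, $j\geq2$, are bounded in $L^2$. For large $n$, their spectra lie in $\{|\xi|\geq2^{n-1}\}$. By Plancherel's theorem, $\|e^\Delta\theta_n\|_2\to0$ and
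$$
\|Q(\partial_j\theta_n,\partial_j\theta_n)\|_1=\int_0^1\|e^{s\Delta}\partial_j\theta_n\|_2^2\,ds\lesssim 4^{-n}\qquad(j\geq2).
$$
Thus~\eqref{var} becomes $Q(\partial_1\theta_n,\partial_1\theta_n)=\frac12e^\Delta(\theta_n^2)+o(1)$ in $L^1$. In particular, this sequence is bounded in $L^1$, and~\eqref{cs} gives $Q(\partial_1\theta_n,\partial_2\theta_n)\to0$ in $L^1$. Altogether,
$$
Q(f_n,f_n)=\frac12\,e^\Delta(a^2h_n^2)\;e_2\otimes e_2+o(1)\qquad\text{in }L^1 .
$$
The Fourier transform of $Q(f_n,f_n)$ is therefore uniformly bounded, and it converges pointwise to $\frac12e^{-|\xi|^2}\widehat{a^2}(\xi)\,e_2\otimes e_2$. Multiply by the symbol of $\PP\dv$, which is $O(|\xi|)$, and use dominated convergence.
\end{proof}

The first component of $L_a$ satisfies
\begin{equation}\label{first}
\Delta L_a^1=-\frac12\,\partial_1\partial_2^2\,e^\Delta(a^2).
\end{equation}
If $a\neq0$, then $\widehat{a^2}$ does not vanish near the origin, so $L_a\neq0$. With $h_n$ given by~\eqref{lac}, this proves~\eqref{goal}, and hence (iii). \qed

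\section{Proof of Proposition~\ref{false}}

We use the following result, which plays no part in the proof of Theorem~\ref{main}.

\begin{theorem}[Ornstein~\cite{O}]\label{ornstein}
Let $D_0,D_1,\dots,D_m$ be linearly independent differential operators on $\R^d$ with constant coefficients, all homogeneous of the same order. There is no constant $C$ such that $\|D_0w\|_1\leq C\sum_{k=1}^m\|D_kw\|_1$ for all $w\in\mathcal C_0^\infty$.
\end{theorem}

Suppose that the inequality in Proposition~\ref{false} holds. Take the data~\eqref{data}, this time with the single wave $h_n=\sqrt2\cos(2^nx_1)$, which satisfies~\eqref{H}. Then $\|f_n\|_{\nabla BMO}\lesssim\|\theta_n\|_\infty\lesssim\|a\|_\infty$. Hence, for $w\in\mathcal C_0^\infty$,
$$
\left|\left\langle T_1(f_n,f_n)^1,\Delta w\right\rangle\right|\lesssim\|a\|_\infty^2\,\|\nabla\Delta w\|_1 ,
$$
with a constant independent of $n$, $a$ and $w$. Letting $n\to\infty$, the Claim and~\eqref{first} yield
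$$
\left|\int a^2\;e^\Delta\partial_1\partial_2^2w\,dx\right|\lesssim\|a\|_\infty^2\,\|\nabla\Delta w\|_1 .
$$
By density, this extends to all real continuous $a$ vanishing at infinity. Every such function $b$ can be written $b=(\sqrt{b_+})^2-(\sqrt{b_-})^2$, so duality gives
$$
\|e^\Delta\partial_1\partial_2^2w\|_1\lesssim\|\nabla\Delta w\|_1 .
$$
Replacing $w$ by $w(\varepsilon\,\cdot)$ turns $e^\Delta$ into $e^{\varepsilon^2\Delta}$. As $\varepsilon\to0$, we obtain
$$
\|\partial_1\partial_2^2w\|_1\lesssim\sum_{k=1}^d\|\partial_k\Delta w\|_1 .
$$
The polynomial $\xi_1\xi_2^2$ is not divisible by $|\xi|^2$, so the operators $\partial_1\partial_2^2,\partial_1\Delta,\dots,\partial_d\Delta$ are linearly independent. This contradicts Theorem~\ref{ornstein}. \qed

\begin{remark}
The failure comes only from frequencies tending to zero. By~\cite{KT}, $\|T_1(f,g)\|_\infty\lesssim\|f\|_{\nabla BMO}\|g\|_{\nabla BMO}$. Bernstein's inequality then shows that $\sum_{j\geq J}\Delta_jT_1$ is bounded with values in $\nabla L^\infty$, for each fixed $J$.
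\end{remark}

\end{document}
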